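\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\nas}{\nabla^s}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

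\begin{document}
\title{Kolmogorov's two-equation model of turbulence:\\
Global large-data weak solutions without defect measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kolmogorov's turbulence model from 1942 couples the incompressible Navier-Stokes equations to equations for a
turbulent kinetic energy $k$ and a frequency $\om$. The source in the equation for $k$ is a priori merely
integrable, and the known global large-data solutions satisfy this equation only up to a nonnegative measure.
We remove this measure on the three-dimensional torus. For all positive closure constants and all
finite-energy data with uniformly positive $k$ and with bounded and uniformly positive $\om$, the original
system has a global solution in the sense of distributions. The velocity belongs to a
Ladyzhenskaya-Prodi-Serrin class and satisfies the energy equality, both globally and locally.
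The proof starts from a generalized solution defined by two one-sided inequalities, and shows that
every such solution is a weak one.
\end{abstract}

\section{Introduction}
Two-equation models compute the effective viscosity of a turbulent flow from two transported scalar fields.
They originate in a note by Kolmogorov (\cite{kolmogorov}, translated in \cite{spalding}) and have become a
standard tool in computational fluid dynamics (\cite{wilcox}, \cite{chacon_lewandowski}).
For Kolmogorov's own model, strong solutions are known to exist locally in time
(\cite{KK_local}, \cite{kosewski}, \cite{CFS}), and globally under a smallness condition (\cite{KK_global}).
If the turbulent kinetic energy $k$ is allowed to vanish, then smooth solutions of a one-dimensional version
may blow up (\cite{FG}).

For large data in three dimensions, two global existence theories are available.
Mielke and Naumann (\cite{MN_CRAS}, \cite{MN}) work on the torus with uniformly positive $k$, and obtain
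solutions for which the equation for $k$ contains an unknown nonnegative measure as an additional source.
Bul\'{\i}\v{c}ek and M\'alek (\cite{BM}) admit bounded domains and weaker positivity assumptions. They replace the
equation for $k$ by the balance of total energy, which is equivalent to it for smooth solutions, and recover the
original equation as an inequality. Similar modifications appear in the theory of one-equation models
(\cite{lewandowski}, \cite{BLM}).

Neither theory decides whether the system written down by Kolmogorov has a global weak solution.
It is shown in \cite{MN} that if the total energy is balanced, then the measure vanishes precisely when the velocity
satisfies the energy equality, and the question is there related to the corresponding problem for weak
solutions of the Navier-Stokes equations. The present paper answers it affirmatively in the setting of \cite{MN}.

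\medskip\noindent
{\bf Modeling background.} \quad
Let $u$ and $p$ denote the mean velocity and the mean pressure of an incompressible flow, let $k$ be the mean kinetic
energy of the velocity fluctuations, and let $\om$ be their characteristic frequency.
Up to a factor, the only diffusivity that can be formed from $k$ and $\om$ is $\frac k\om$. Accordingly, with
$S:=\nas u:=\frac12(\na u+(\na u)^t)$, the turbulent stress and the rate at which it drains energy from the mean flow
are taken to be
\begin{equation}\label{SP}
  \Sigma:=\nu_0\frac k\om S \qquad\mbox{and}\qquad P:=\nu_0\frac k\om|S|^2 .
\end{equation}
This energy is passed on to $k$, from where it is lost at the rate $\alpha_2k\om$. Thus $k$ plays the role of a
temperature, $P$ is the counterpart of viscous heating, and both the viscosity and the conductivity are unbounded
functions of that temperature.

\medskip\noindent
{\bf The initial value problem. Notation and main results.} \quad
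On $\Om:=\R^3/\Z^3$ we consider
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t+\dv(u\otimes u)+\na p=\nu_0\dv\big(\frac k\om\nas u\big)+f,\qquad \dv u=0, \quad & x\in\Om,\ t>0,\\[1.5mm]
  \om_t+u\cdot\na\om=\nu_1\dv\big(\frac k\om\na\om\big)-\alpha_1\om^2, & x\in\Om,\ t>0,\\[1.5mm]
  k_t+u\cdot\na k=\nu_2\dv\big(\frac k\om\na k\big)+\nu_0\frac k\om|\nas u|^2-\alpha_2k\om, & x\in\Om,\ t>0,\\[1.5mm]
  (u,\om,k)(x,0)=(u_0,\om_0,k_0)(x), & x\in\Om.
  \end{array}\right.
\end{equation}
Functions on $\Om$ are identified with periodic functions on $\R^3$. We write $B_R(x)$ for open balls in $\R^3$,
$B_R:=B_R(0)$, $\fint$ for averages, and $\langle X,Y\rangle:=\sum_{i,j}X_{ij}Y_{ij}$ for matrices.
The data are assumed to satisfy
\begin{equation}\label{init}
  \left\{\begin{array}{l}
  f\in L^2_{loc}([0,\infty);L^2(\Om;\R^3)),\qquad u_0\in L^2(\Om;\R^3)\ \mbox{ with } \dv u_0=0,\\[1mm]
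  \om_0\in L^\infty(\Om)\ \mbox{ with } \om_\star\le\om_0\le\om^\star,\qquad
  k_0\in L^1(\Om)\ \mbox{ with } k_0\ge k_\star
  \end{array}\right.
\end{equation}
for some positive numbers $\om_\star,\om^\star$ and $k_\star$. We look for solutions such that for all $T>0$,
\begin{equation}\label{reg}
  \left\{\begin{array}{l}
  u\in L^\infty((0,T);L^2(\Om;\R^3))\cap L^2((0,T);W^{1,2}(\Om;\R^3)),\qquad \dv u=0,\\[1mm]
  \om\in L^\infty(\Om\times(0,T))\cap L^2((0,T);W^{1,2}(\Om)),\\[1mm]
  k\in L^\infty((0,T);L^1(\Om)),\qquad k^\gamma\in L^2((0,T);W^{1,2}(\Om))\ \mbox{ for all }\gamma\in(0,1),\\[1mm]
  \essinf_{\Om\times(0,T)}\min\{\om,k\}>0,\qquad k|S|^2+k|\na\om|^2\in L^1(\Om\times(0,T)).
  \end{array}\right.
\end{equation}
Our main result restricts neither the closure constants nor the size of the data.

\begin{theo}\label{theo1}
  Let $\nu_0,\nu_1,\nu_2,\alpha_1$ and $\alpha_2$ be positive, and assume \eqref{init}.
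  Then \eqref{0} has a global weak solution $(u,\om,k)$ in the sense of Definition \ref{dw}. In particular,
  \eqref{reg} holds, the equations for $u$ and $\om$ are satisfied in the usual weak sense, and
  \begin{equation}\label{keq}
    -\iio k\vp_t-\io k_0\vp(\cdot,0)
    =\iio\Big(ku-\nu_2\frac k\om\na k\Big)\cdot\na\vp+\iio(P-\alpha_2k\om)\vp
  \end{equation}
  for all $\vp\in C_0^\infty(\Om\times[0,\infty))$. Moreover,
  \begin{equation}\label{ureg}
    u\in C^0([0,\infty);L^2(\Om;\R^3))\cap\bigcap_{s\in(0,\frac13)}L^4_{loc}([0,\infty);W^{s,4}(\Om;\R^3))
  \end{equation}
  and
  \begin{equation}\label{energy}
    \frac12\io|u(\cdot,t)|^2+\nu_0\int_0^t\!\!\io\frac k\om|\nas u|^2
    =\frac12\io|u_0|^2+\int_0^t\!\!\io f\cdot u\qquad\mbox{for all }t>0.
  \end{equation}
\end{theo}

These properties do not depend on a particular approximation scheme. They follow from a statement on a wider
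class of solutions, for which existence is comparatively easy.

\begin{theo}\label{theo2}
  Under the assumptions of Theorem \ref{theo1}, every global generalized solution of \eqref{0} in the sense of
  Definition \ref{dw} is a weak solution and satisfies \eqref{ureg} and \eqref{energy}. With the associated pressure
  $p\in L^{4/3}_{loc}(\Om\times[0,\infty))$, it also satisfies
  \begin{equation}\label{local}
    \partial_t\frac{|u|^2}2+\dv\Big\{\Big(\frac{|u|^2}2+p\Big)u-\Sigma u\Big\}+P=f\cdot u
    \qquad\mbox{in }\mathcal D'(\Om\times(0,\infty)).
  \end{equation}
\end{theo}

The sum of \eqref{keq} and \eqref{local} is the local balance of total energy used in \cite{BM}.
Since $W^{\frac14,4}(\Om)\hookrightarrow L^6(\Om)$, \eqref{ureg} places $u$ in the Ladyzhenskaya-Prodi-Serrin class
$L^4_{loc}([0,\infty);L^6(\Om;\R^3))$. As the viscosity is rough, the classical regularity criterion does not apply,
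and we claim neither smoothness nor uniqueness. Walls and vanishing $k_0$ are not treated.

\medskip\noindent
{\bf Main ideas.} \quad
Our starting point is the approach of Claes, Lankeit and Winkler \cite{CLW} to heat generation in Kelvin-Voigt solids
with temperature-dependent coefficients. There a heat equation with a merely integrable quadratic source is
replaced by two inequalities that survive weak limits: the temperature is a supersolution, and a functional $\F$
coupling it to mechanical quantities obeys an inequality in the opposite direction. For smooth functions, the two
together force equality. We use this scheme with $\F=\frac12|u|^2+k$, and with the supersolution property in the
renormalized form of \cite{winkler}. Related pairs of conditions occur in \cite{alexandre_villani},
\cite{feireisl} and, for \eqref{0}, in \cite{MN}. What is new here is that the two inequalities force equality
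without any additional smoothness. This amounts to proving \eqref{energy}, which meets two obstacles.

The first is convection. Let $S^r$ denote the spatial mollification of $S$ at scale $r$. Again in the spirit of
\cite{CLW} and of \cite{lankeit_winkler}, we couple the thermal and the mechanical variable pointwise, now in the product
\begin{equation}\label{Fr}
  \io(\ln k)^r\,|S^r|^2 .
\end{equation}
Since $\ln k$ is produced at a rate comparable to $|S|^2$, this functional generates $\io|S^r|^4$.
This yields the fractional regularity in \eqref{ureg} (Lemma \ref{lem_u}), and in particular the condition
$u\in L^4$ of Lions \cite{lions}.

The second obstacle is the unbounded viscosity. Smooth functions need not be dense in weighted Sobolev spaces
(\cite{zhikov}), and integrability of $k|S|^2$ gives no direct control of $k^r|S^r|^2$. The core of this paper is
the estimate
\begin{equation}\label{key}
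  \liminf_{r\searrow0}\int_0^T\!\!\io k^r|S^r|^2<\infty .
\end{equation}
To prove it, we fix $x$ and cut the time axis into intervals whose lengths are the local diffusion times at scale $r$.
If an interval is not much shorter than its predecessor, then a weak Harnack inequality (Section \ref{sect_harnack})
bounds $k$ from below, and $S^r$ is controlled by the dissipation. In a long chain of shrinking intervals this fails,
because the equation for $k$ is of porous medium type and positivity spreads at finite speed.
Along such a chain, however, $k^r$ has to grow rapidly, and the total amount of rapid growth is bounded on average
over dyadic scales (Section \ref{sect_growth}). The two cases are combined in Section \ref{sect_key}.

\section{Generalized solutions and their construction}
Let $\A$ denote the set of all nondecreasing concave $\Phi\in C^2((0,\infty))$. In the following definition,
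\eqref{wk} and \eqref{wF} are the two inequalities announced above.

\begin{defi}\label{dw}
  Assume \eqref{init}. A triple $(u,\om,k)$ which satisfies \eqref{reg} for all $T>0$ is a
  \emph{global generalized solution} of \eqref{0} if, with $\Sigma$ and $P$ from \eqref{SP},
  \begin{equation}\label{wu}
    -\iio u\cdot\vp_t-\io u_0\cdot\vp(\cdot,0)=\iio\langle u\otimes u-\Sigma,\na\vp\rangle+\iio f\cdot\vp
  \end{equation}
  for all solenoidal $\vp\in C_0^\infty(\Om\times[0,\infty);\R^3)$, if
  \begin{equation}\label{wo}
    -\iio\om\vp_t-\io\om_0\vp(\cdot,0)=\iio\Big(\om u-\nu_1\frac k\om\na\om\Big)\cdot\na\vp-\alpha_1\iio\om^2\vp
  \end{equation}
  for all $\vp\in C_0^\infty(\Om\times[0,\infty))$, if
  \begin{align}
    -\iio\Phi(k)\vp_t-\io\Phi(k_0)\vp(\cdot,0)
    &\ge\iio\Big(\Phi(k)u-\nu_2\frac k\om\Phi'(k)\na k\Big)\cdot\na\vp\nonumber\\
    &\quad+\iio\Big\{\nu_2\frac k\om|\Phi''(k)|\,|\na k|^2+\Phi'(k)(P-\alpha_2k\om)\Big\}\vp \label{wk}
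  \end{align}
  for all $\Phi\in\A$ and all nonnegative $\vp\in C_0^\infty(\Om\times[0,\infty))$, and if
  $\F:=\frac12|u|^2+k$ satisfies
  \begin{equation}\label{wF}
    \io\F(\cdot,t)+\alpha_2\int_0^t\!\!\io k\om\le\io\Big(\frac12|u_0|^2+k_0\Big)+\int_0^t\!\!\io f\cdot u
    \qquad\mbox{for a.e.~}t>0.
  \end{equation}
  It is a \emph{global weak solution} if, in addition, \eqref{keq} holds.
\end{defi}

These integrals are meaningful. Indeed, the inequality
\begin{equation}\label{kq}
  \io k^{2\gamma+\frac23}\le\|k^\gamma\|_{L^6(\Om)}^2\|k\|_{L^1(\Om)}^{2/3}
\end{equation}
shows that $k\in L^q(\Om\times(0,T))$ for all $q<\frac83$. Hence $k\na k=\frac43k^{5/4}\na k^{3/4}$ belongs to $L^1$
and $\Sigma$ belongs to $L^{4/3}$ on $\Om\times(0,T)$, while $\Phi'(k)$ is bounded there. We also recall that
$u\in L^{10/3}(\Om\times(0,T);\R^3)$.

To construct such a solution, we discretize the velocity only. For $N\in\N$ let $\Pi_N$ be the orthogonal projection
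in $L^2(\Om;\R^3)$ onto the solenoidal trigonometric polynomials of degree at most $N$. Let $\om_{0N}$ and $k_{0N}$ be
mollifications of $\om_0$ and $k_0$ at scale $\frac1N$, and let $f_N$ be smooth with $f_N\to f$ in
$L^2_{loc}([0,\infty);L^2(\Om;\R^3))$. We consider
\begin{equation}\label{0N}
  u_{Nt}=\Pi_N\Big\{\dv\Big(\nu_0\frac{k_N}{\om_N}\nas u_N-u_N\otimes u_N\Big)+f_N\Big\},
  \qquad (u_N,\om_N,k_N)(\cdot,0)=(\Pi_Nu_0,\om_{0N},k_{0N}),
\end{equation}
together with the second and third equations of \eqref{0} for $(u_N,\om_N,k_N)$. The quantities $S_N$ and $P_N$ are
defined accordingly.

\begin{lem}\label{lem_N}
  For each $N\in\N$ this problem has a global smooth solution, which satisfies
  \begin{equation}\label{N1}
    \frac{\om_\star}{1+\alpha_1\om_\star t}\le\om_N\le\om^\star\qquad\mbox{and}\qquad
    k_N\ge k_\star e^{-\alpha_2\om^\star t}.
  \end{equation}
  For all $T>0$ and $\gamma\in(\frac12,1)$ there exists $C(T,\gamma)>0$ such that for all $N\in\N$,
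  \begin{equation}\label{N2}
    \sup_{t\in(0,T)}\io\big(|u_N|^2+k_N\big)
    +\int_0^T\!\!\io\Big\{k_N|S_N|^2+k_N|\na\om_N|^2+|\na k_N^\gamma|^2\Big\}\le C(T,\gamma).
  \end{equation}
\end{lem}
\begin{proof}
  The problem consists of finitely many ordinary differential equations and a diagonal quasilinear system which is
  parabolic as long as $\om_N$ and $k_N$ are positive. It thus has a smooth solution on a maximal time interval
  (\cite{amann}). There, \eqref{N1} follows from the comparison principle, and
  \begin{equation}\label{N3}
    \frac12\frac d{dt}\io|u_N|^2+\io P_N=\io f_N\cdot u_N,\qquad
    \frac d{dt}\io k_N+\alpha_2\io k_N\om_N=\io P_N .
  \end{equation}
  Suppose that the interval is bounded. As $u_N$ takes its values in a finite-dimensional space, \eqref{N3} bounds all
  its spatial derivatives. By comparison $k_N$ is bounded, and hence so is $u_{Nt}$. Both scalar equations are
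  therefore uniformly parabolic with bounded coefficients. The De Giorgi-Nash theorem (\cite[Ch.~III]{LSU}) yields
  H\"older bounds for $\om_N$ and $k_N$. The Schauder estimates, first in divergence form and then in nondivergence form
  (\cite[Ch.~IV]{lieberman}), yield H\"older bounds for their first and second spatial derivatives. So the solution can
  be continued, which is a contradiction.

  The bounds for $u_N$, $k_N$ and $k_N|S_N|^2$ in \eqref{N2} follow from \eqref{N3} and \eqref{N1}. The other two are
  obtained on testing the equations for $\om_N$ and $k_N$ by $\om_N$ and $k_N^{2\gamma-2}$, respectively; in the latter
  case the term containing $P_N$ has a favorable sign, and $\io k_N^{2\gamma-1}\le1+\io k_N$.
\end{proof}

As in \cite[Sect.~6]{CLW}, lower semicontinuity suffices to pass to the limit in the quadratic terms.

\begin{lem}\label{lem_ex}
  If \eqref{init} holds, then \eqref{0} has a global generalized solution.
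\end{lem}
\begin{proof}
  Let $T>0$. By \eqref{N1}, \eqref{N2}, \eqref{kq} and Korn's inequality, $u_N$, $\om_N$ and $k_N^\gamma$ are bounded in
  $L^2((0,T);W^{1,2})$, $k_N$ is bounded in $L^q(\Om\times(0,T))$ for $q<\frac83$, and $k_N\na k_N$ and $\na k_N$ are
  bounded in $L^1(\Om\times(0,T))$. The equations then bound $u_{Nt}$, $\om_{Nt}$ and $k_{Nt}$ in
  $L^1((0,T);W^{-3,2})$. By the Aubin-Lions lemma (\cite{simon}) and a diagonal argument, along a subsequence we have
  $(u_N,\om_N,k_N)\to(u,\om,k)$ a.e.~and in $L^{5/2}(\Om\times(0,T))$ for all $T>0$, while $\na u_N$, $\na\om_N$ and
  $\na k_N^{3/4}$ converge weakly in $L^2(\Om\times(0,T))$. This gives \eqref{wu} and \eqref{wo}, and the sum of the
  identities in \eqref{N3} gives \eqref{wF}.

  If $0\le b_N\to b$ a.e.~and $W_N\rightharpoonup W$ in $L^2$, then
  $\min\{b_N,M\}^{1/2}W_N\rightharpoonup\min\{b,M\}^{1/2}W$ in $L^2$ for each $M>0$, so that
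  \begin{equation}\label{lsc}
    \int b|W|^2\le\liminf_{N\to\infty}\int b_N|W_N|^2 .
  \end{equation}
  Together with \eqref{N1} and \eqref{N2}, this yields \eqref{reg}. Finally, the approximate solutions satisfy \eqref{wk}
  with equality. We apply \eqref{lsc} to the terms containing $|\na k_N|^2$ and $P_N$, taking $W_N=\na k_N^{3/4}$ and
  $W_N=S_N$. All other terms converge, because $\Phi$ is Lipschitz continuous on $[\delta,\infty)$ for each $\delta>0$,
  and because $k_N^{5/4}\Phi'(k_N)/\om_N$ converges strongly in $L^2(\Om\times(0,T))$.
\end{proof}

\section{Basic estimates. Fractional regularity of $u$}
From now on, $(u,\om,k)$ is an arbitrary global generalized solution. We fix $T>0$, put $Q:=\Om\times(0,T+1)$, and choose
$k_T\in(0,k_\star]$ such that $k\ge k_T$ a.e.~in $Q$. Unless stated otherwise, $C$ denotes positive constants which may
depend on the data, the solution and $T$, but not on the radii, levels, points and time intervals under consideration.

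We fix a radial $\rho\in C_0^\infty(B_1)$ such that $\rho\ge0$, $\int\rho=1$ and $\rho>0$ on $\overline{B_{1/2}}$.
For $r\in(0,\frac14]$ we let $\rho_r:=r^{-3}\rho(\cdot/r)$ and write $g^r:=\rho_r*g$ for the convolution in space.
With $\PP$ denoting the Helmholtz projection, \eqref{wu} says that $u_t=\PP\{\dv(\Sigma-u\otimes u)+f\}$. We may thus
assume that $u$ is weakly continuous with values in $L^2(\Om;\R^3)$ and that $u(\cdot,0)=u_0$. Then $u^r$ and all its
spatial derivatives are absolutely continuous in time, and
\begin{equation}\label{St}
  S^r_t=\nas\PP\dv\Sigma^r+F_r,\qquad\mbox{where}\quad F_r:=\nas\PP\big\{f-\dv(u\otimes u)\big\}^r .
\end{equation}

We first record two direct consequences of \eqref{wk}. The second is an estimate of the type introduced in
\cite{boccardo_gallouet}.

\begin{lem}\label{lem_mu}
  There exists a nonnegative Radon measure $\mu$ on $\Om\times[0,\infty)$ such that
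  \begin{equation}\label{kmu}
    -\iio k\vp_t-\io k_0\vp(\cdot,0)
    =\iio\Big(ku-\nu_2\frac k\om\na k\Big)\cdot\na\vp+\iio(P-\alpha_2k\om)\vp+\int\vp\,d\mu
  \end{equation}
  for all $\vp\in C_0^\infty(\Om\times[0,\infty))$. Moreover,
  \begin{equation}\label{level}
    \int_{Q\cap\{\lam/2\le k\le2\lam\}}|\na k|^2\le C\qquad\mbox{for all }\lam>0.
  \end{equation}
\end{lem}
\begin{proof}
  For $\Phi(\xi)=\xi$, the difference of the two sides of \eqref{wk} is a nonnegative linear functional of $\vp$, and hence
  is given by a measure. Next, $\Phi(\xi):=\frac{\lam\xi}{\lam+\xi}$ satisfies $0\le\Phi(\xi)\le\xi$, $0\le\Phi'\le1$ and
  $\xi|\Phi''(\xi)|\ge\frac4{27}$ on $[\frac\lam2,2\lam]$. Thus \eqref{level} follows from \eqref{wk} with a fixed
  $\vp=\vp(t)$ equal to $1$ on $[0,T+1]$.
\end{proof}

The coupled functional \eqref{Fr} now provides regularity of $u$ well beyond the energy class.

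\begin{lem}\label{lem_u}
  We have $u\in L^4_{loc}([0,\infty);W^{s,4}(\Om;\R^3))$ for all $s\in(0,\frac13)$. In particular,
  $u\in L^4_{loc}([0,\infty);L^6(\Om;\R^3))$.
\end{lem}
\begin{proof}
  Let $\chi\in C_0^\infty([0,T+1))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[0,T]$. In \eqref{wk} we take
  $\Phi(\xi):=\ln\frac\xi{k_T}$ and $\vp:=\chi\cdot(|S^r|^2)^r$. This is admissible by approximation, since
  $0\le\vp\in W^{1,1}((0,\infty);C^1(\Om))$ and $\Phi(k)\in L^\infty((0,T+1);L^1(\Om))$.
  We have $\Phi(k_0)\ge0$ and $\Phi'(k)P=\frac{\nu_0}\om|S|^2$, and Jensen's inequality shows that
  \[
    \io|S|^2\,(|S^r|^2)^r=\io(|S|^2)^r\,|S^r|^2\ge\io|S^r|^4 .
  \]
  Writing $V:=\Phi(k)u-\frac{\nu_2}\om\na k$ and moving the outer mollification to the other factor in each term, we obtain
  \begin{equation}\label{u1}
    \int_Q\chi|S^r|^4\le C\int_Q\Phi(k)^r\Big\{|S^r|^2+\chi|S^r|\,|S^r_t|\Big\}
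    +C\int_Q\chi|S^r|^2\big(|\dv V^r|+1\big).
  \end{equation}
  Since $\fint_{B_r(x)}k\le Cr^{-3}$ and $\Phi$ is concave, $0\le\Phi(k)^r\le C\ln\frac1r$.
  Since $\Sigma$, $u\otimes u$ and $f$ belong to $L^{4/3}(Q)$, where $\PP$ is bounded, \eqref{St} gives
  $\|S^r_t\|_{L^{4/3}(Q)}\le Cr^{-2}$. Finally, $|V|\le Ck^{1/9}(|u|+|\na k^{8/9}|)$, so that
  \[
    |\dv V^r(x,\cdot)|^2\le Cr^{-2}\Big(\fint_{B_r(x)}k\Big)^{2/9}\fint_{B_r(x)}\big(|u|^2+|\na k^{8/9}|^2\big)
  \]
  and hence $\int_Q|\dv V^r|^2\le Cr^{-8/3}$. As $\int_Q|S^r|^2\le C$, Young's inequality turns \eqref{u1} into
  \[
    \int_0^T\!\!\io|S^r|^4\le Cr^{-8/3}\Big(\ln\frac1r\Big)^{4/3}.
  \]
  Let $s<s'<\frac13$, and let $\|\cdot\|$ be the norm in $L^4(\Om\times(0,T))$. By Korn's inequality,
  $\|\na u^r\|\le C(s')r^{s'-1}$. For $r\le\frac18$, the functions
  \[
    v_r:=(u^r)^r-(u^{2r})^{2r}=(\rho_r-\rho_{2r})*(u^r+u^{2r})
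  \]
  therefore satisfy $\|v_r\|+r\|\na v_r\|\le C(s')r^{s'}$, because $\rho_r-\rho_{2r}$ has mean zero and is supported in
  $B_{2r}$. By interpolation, the norm of $v_r$ in $L^4((0,T);W^{s,4})$ is at most $C(s,s')r^{s'-s}$. Hence the series in
  $u=(u^{1/4})^{1/4}+\sum_{n\ge3}v_{2^{-n}}$ converges in this space. As $T$ was arbitrary, the claim follows.
\end{proof}

This makes $F_r$ a lower-order term in \eqref{St}. The other term is nonlocal due to the pressure, but its kernel
decays sufficiently fast.

\begin{lem}\label{lem_St}
  Let $r=2^{-n}$ with $n\ge2$. Then $\int_Q|F_r|^2\le Cr^{-7/2}$, and for all $x\in\Om$ and a.e.~$t\in(0,T+1)$,
  \begin{equation}\label{St1}
    |S^r_t(x,t)|\le C\sum_{R\in\{r,2r,4r,\dots,1\}}R^{-2}\Big(\fint_{B_R(x)}k(\cdot,t)\Big)^{\frac12}
    \Big(\fint_{B_R(x)}P(\cdot,t)\Big)^{\frac12}+|F_r(x,t)| .
  \end{equation}
\end{lem}
\begin{proof}
  By Lemma \ref{lem_u}, a spatial translation by $y$ changes $u$ by at most $C|y|^{1/4}$ in $L^4(Q)$, and hence changes
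  $u\otimes u$ by at most $C|y|^{1/4}$ in $L^2(Q)$. Since $\na^2\rho_r$ has mean zero, it follows that
  \[
    \|F_r\|_{L^2(Q)}\le C\|\na f^r\|_{L^2(Q)}+C\|\na^2(u\otimes u)^r\|_{L^2(Q)}\le Cr^{-1}+Cr^{-2+\frac14}.
  \]
  Next, $\Sigma\mapsto\nas\PP\dv\Sigma^r$ is the convolution with a kernel whose entries are linear combinations of those of
  $\na^2\rho_r$ and $\na^4(\mathcal G*\rho_r)$, where $\mathcal G$ is the Green function of the Laplacian on $\Om$.
  On $[-\frac12,\frac12]^3$ we have $|\mathcal G(y)|\le C|y|^{-1}$ and $|\na^4\mathcal G(y)|\le C|y|^{-5}$. Letting the
  derivatives act on $\rho_r$ if $|y|\le2r$, and on $\mathcal G$ otherwise, we see that the kernel is bounded there by
  $C(r+|y|)^{-5}$. Since $|\Sigma|\le Ck^{1/2}P^{1/2}$, a decomposition into dyadic annuli gives \eqref{St1}.
\end{proof}

\section{Expansion of positivity for $k$}\label{sect_harnack}
This section proves a weak Harnack inequality for $k$. For supersolutions of degenerate parabolic equations without an
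unbounded drift, such inequalities are known (\cite{kuusi}, \cite{DGV}). We follow the division into a hot and a cold
alternative from \cite{kuusi}, and the use of levels decaying like $\frac1t$ from \cite{DGV}. Since we have to admit a drift,
and have only \eqref{wk} at hand, we give the complete argument.

For $L\ge1$ and $\eta\in(0,1]$, let $\cS(L,\eta)$ be the class of all pairs $(z,h)$ of functions on $\R^3\times(0,2)$
with the following properties. They are periodic in space, with any common period; $z$ has the regularity and positivity
required of $k$ in \eqref{reg}; $h$ is nonnegative and integrable over a period cell; and there are measurable $a$ and $w$
of the same period such that
\[
  \frac1L\le a\le L,\qquad \sup_{y\in\R^3}\|w\|_{L^4(B_3(y)\times(0,2))}\le\eta,
\]
and such that for all $\Phi\in\A$, in the sense of distributions,
\begin{equation}\label{super}
  \partial_t\Phi(z)+\dv\big\{\Phi(z)w-az\Phi'(z)\na z\big\}\ge az|\Phi''(z)|\,|\na z|^2+\Phi'(z)\Big(h-\frac z8\Big).
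\end{equation}
For $\theta\in(0,1]$, this class is invariant under
\begin{equation}\label{scal}
  (z,h)\mapsto\big(\theta z(x,\theta t),\,\theta^2h(x,\theta t)\big).
\end{equation}
Suppose that $\Phi''<0$ wherever $\Phi'>0$, and let $\psi$ be a Lipschitz function which, together with its derivatives,
decays at least exponentially in $x$. Testing \eqref{super} by $\psi^2$ and using Young's inequality, we find that
\begin{align}
  \frac d{dt}\int\Phi(z)\psi^2
  &\ge\frac1{2L}\int z|\Phi''(z)|\,|\na z|^2\psi^2-2L\int z\frac{\Phi'(z)^2}{|\Phi''(z)|}|\na\psi|^2\nonumber\\
  &\quad+\int\Phi(z)(\partial_t+w\cdot\na)\psi^2-\frac18\int z\Phi'(z)\psi^2 \label{cacc}
\end{align}
in $\mathcal D'((0,2))$. Here the integrals extend over $\R^3$, and the quotient is read as zero where $\Phi'=0$.
In the next three lemmas, constants depend only on $L$ and on the parameters fixed at the beginning of each statement.

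The first step is a De Giorgi iteration.

\begin{lem}\label{lem_dg}
  For each $l\in(0,1)$ there exists $\delta_0>0$ with the following property. If $(z,h)\in\cS(L,1)$ and $\theta\in(0,1]$
  satisfy $|\{z(\cdot,t)<\frac l\theta\}\cap B_2|\le\delta_0$ for a.e.~$t\in(\theta,2\theta)$, then
  $z\ge\frac l{2\theta}$ a.e.~in $B_1\times(\frac{20}{19}\theta,2\theta)$.
\end{lem}
\begin{proof}
  By \eqref{scal} we may assume that $\theta=1$. For $j\ge0$ let
  \[
    l_j:=\tfrac l2(1+2^{-j}),\qquad Q_j:=B_{1+2^{-j}}\times\Big(\tfrac{20-2^{-j}}{19},2\Big),\qquad E_j:=Q_j\cap\{z<l_j\}.
  \]
  Let $\psi_j:\R^3\times(0,2)\to[0,1]$ equal $1$ on $Q_{j+1}$, vanish outside $Q_j$, and have first derivatives bounded by
  $C2^j$. We use \eqref{cacc} with $\Phi(\xi)=-(l_j-\xi)_+^3$ and $\psi=\psi_j$. For
  $v_j:=(l_j-\max\{z,\frac l4\})_+^{3/2}\psi_j$ this gives
  \[
    \esssup_{t\in(0,2)}\int v_j^2+\int_0^2\!\!\int|\na v_j|^2\le C4^j\int_{E_j}(1+|w|)\le C4^j|E_j|^{3/4}.
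  \]
  Up to a constant, the left-hand side dominates $\|v_j\|_{L^{10/3}}^2$, and $v_j\ge(2^{-j-2}l)^{3/2}$ on $E_{j+1}$.
  Thus $|E_{j+1}|\le C^{j+1}|E_j|^{5/4}$, which implies that $|E_j|\to0$ if $|E_0|\le\delta_0$ and $\delta_0$ is small.
\end{proof}

Next we show that a hot set spreads, even when its measure is small. The proof reduces this to a logistic differential
inequality. We put $\kappa:=\frac1{3L}$.

\begin{lem}\label{lem_hot}
  For each $\delta_0>0$ there exist $\beta\in(0,1)$, $\eta_0\in(0,1]$ and $\Lambda\ge1$ with the following property.
  Let $(z,h)\in\cS(L,\eta_0)$, $\sigma\in(0,1]$ and $\lam\ge1$, and let $t_0\in(0,2)$ be a Lebesgue point of
  $t\mapsto z(\cdot,t)\in L^1_{loc}(\R^3)$ such that
  \begin{equation}\label{hot}
    \Big|\Big\{z(\cdot,t_0)\ge\frac\lam\sigma\Big\}\cap B_3\Big|\ge\lam^{-\beta}.
  \end{equation}
  Then $|\{z(\cdot,t)<\frac\kappa{4t}\}\cap B_3|\le\delta_0$ for a.e.~$t\in(t_0+\Lambda\sigma,2)$.
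\end{lem}
\begin{proof}
  The probability density $W(x):=\frac18e^{-|x_1|-|x_2|-|x_3|}$ satisfies $|\na W|=\sqrt3\,W$ and the Poincar\'e inequality
  ${\rm Var}\,(H)\le4\int W|\na H|^2$, where the variance refers to $W\,dx$ (\cite{bobkov_ledoux}).
  Let $s_0:=\frac\sigma\lam$. For $t\in[t_0,2)$ we use the time variable $s:=t-t_0+s_0<3$, and define
  \[
    \zeta:=\frac s\kappa,\qquad g:=\min\{\zeta z,1\},\qquad \Phi(\xi):=1-(1-\xi)_+^3,\qquad
    G:=\Phi(\zeta z),\qquad J(s):=\int WG .
  \]
  The inequalities \eqref{super} and \eqref{cacc} remain valid for the time-dependent function $\Phi(\zeta\,\cdot)$, with the
  additional source $\zeta'z\Phi'(\zeta z)=\frac3sg(1-g)^2$. To see this, apply \eqref{super} to $\Phi(b\,\cdot)$ with $b>0$,
  multiply the test function by $\phi_\eps(b-\zeta(t))$, where $\phi_\eps$ is a nonnegative mollifier on $\R$, integrate over $b$,
  integrate by parts with respect to $b$ in the term containing $\phi_\eps'$, and let $\eps\searrow0$.
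  With $\psi=W^{1/2}$ we thus obtain
  \begin{align*}
    J'&\ge\Big(\frac3s-\frac38\Big)\int Wg(1-g)^2+\frac{3\kappa}{Ls}\int Wg(1-g)|\na g|^2
       -\frac{9L\kappa}{4s}\int Wg(1-g)^3-\sqrt3\int W|w|\\
      &\ge\frac1{L^2s}\int W\Big\{g(1-g)^2+g(1-g)|\na g|^2\Big\}-\sqrt3\int W|w| .
  \end{align*}
  Since $0\le G\le\min\{1,3g\}$, we have $G-G^2\le3g(1-g)^2$ and $|\na G^2|^2\le108g(1-g)|\na g|^2$. Moreover,
  \[
    J(1-J)={\rm Var}\,(G)+\int W(G-G^2)\le2\,{\rm Var}\,(G^2)+3\int W(G-G^2).
  \]
  By the Poincar\'e inequality and the bound for $w$, there are hence $c_1=c_1(L)>0$ and an absolute constant $c_2>0$ such
  that the right-continuous representative of $J$ satisfies
  \begin{equation}\label{logistic}
    J(s'')\ge J(s')+c_1\int_{s'}^{s''}J(1-J)\frac{ds}s-c_2\eta_0(s''-s')^{3/4}
    \qquad\mbox{for } s_0\le s'\le s''<2-t_0+s_0 .
  \end{equation}
  As $t_0$ is a Lebesgue point, \eqref{hot} shows that $J(s_0)\ge c_3(s_0/\sigma)^\beta$ with $c_3:=\inf_{B_3}W$.

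  Let $\delta:=\min\{\frac12,\frac{c_3\delta_0}{16}\}$, and fix $\beta\in(0,\frac34]$ such that
  $4^\beta\le1+\frac12c_1\delta\ln2$. We write
  \[
    s_i:=2^is_0,\qquad q_i:=\min\big\{1-\delta,\,c_3(s_i/\sigma)^\beta\big\},\qquad e_i:=c_2\eta_0s_i^{3/4}.
  \]
  Since $\sigma\le1$ and $\beta\le\frac34$, we can fix $\eta_0$, depending only on $L$ and $\delta_0$, such that
  $e_i\le\min\{\frac\delta2,(1-2^{-\beta})q_i\}$ whenever $s_i\le3$. We claim that $J(s_i)\ge q_i$ as long as $J(s_i)$ is
  defined. This holds for $i=0$. If it holds for some $i$ and $J(s_{i+1})<1-\delta$, then \eqref{logistic} first shows that
  $2^{-\beta}q_i\le J\le1-\frac\delta2$ on $[s_i,s_{i+1}]$, and then that
  \[
    J(s_{i+1})\ge2^{-\beta}q_i\Big(1+\frac12c_1\delta\ln2\Big)\ge2^\beta q_i\ge q_{i+1}.
  \]
  This proves the claim. With $\Lambda:=2c_3^{-1/\beta}$, one more application of \eqref{logistic} gives
  $J(s)\ge1-2\delta$ for $s\ge\Lambda\sigma$. If $t>t_0+\Lambda\sigma$, then $\Lambda\sigma\le s\le2t$, so that
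  $1-G\ge\frac18$ on $\{z(\cdot,t)<\frac\kappa{4t}\}$. For a.e.~such $t$, the part of this set in $B_3$ therefore has measure
  at most $\frac{16\delta}{c_3}\le\delta_0$.
\end{proof}

In the absence of hot sets, the mass of $z$ and its source are bounded.

\begin{lem}\label{lem_cold}
  For all $q>0$ and $M>0$ there exists $A>0$ such that if $(z,h)\in\cS(L,1)$ satisfies $\int_{B_3}z^q(\cdot,t)\le M$ for
  a.e.~$t\in(0,\frac98)$, then $\int_0^1\fint_{B_1}(z+h)<A$.
\end{lem}
\begin{proof}
  Let $\chi\in C_0^\infty(B_3\times[0,\frac98))$ take values in $[0,1]$ and equal $1$ on $Q':=B_2\times[0,\frac{17}{16})$.
  Fix $m\ge2$ such that $\frac{21}{8m}\le q$, and put $v:=z^{7/8}\chi^m$. We use \eqref{cacc} with $\Phi(\xi)=\xi^{3/4}$ and
  $\psi=\chi^m$, and integrate from a.e.~$t$ to the end of the support of $\chi$. Since
  $z^{3/4}(1+|w|)\le2z^{7/4}+1+|w|^{7/4}$, together with the Sobolev inequality this gives
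  \begin{align*}
    \esssup_{t\in(0,2)}\int z^{\frac34}\chi^{2m}+\int_0^2\!\!\int z^{-\frac14}|\na z|^2\chi^{2m}+\int_0^2\|v\|_{L^6}^2
    &\le C+C\int_0^{9/8}\!\!\int_{B_3}v^{2-\frac2m}z^{\frac7{4m}}\\
    &\le C+C\int_0^2\|v\|_{L^6}^{2-\frac2m},
  \end{align*}
  where we used H\"older's inequality with exponents $3$ and $\frac32$. All terms are finite, so that by Young's inequality
  the left-hand side is bounded by a constant. Consequently,
  \[
    \int_{Q'}z^{\frac94}\le\int_0^{17/16}\|z^{\frac78}\|_{L^6(B_2)}^2\Big(\int_{B_2}z^{\frac34}\Big)^{\frac23}\le C
    \qquad\mbox{and}\qquad
    \int_{Q'}z|\na z|\le\int_{Q'}\big(z^{-\frac14}|\na z|^2+z^{\frac94}\big)\le C .
  \]
  Finally we test \eqref{super}, with $\Phi(\xi)=\xi$, by a nonnegative function from $C_0^\infty(Q')$ which equals $1$ on
  $B_1\times[0,1]$. The contribution from the lower time limit has a favorable sign, and we obtain
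  $\int_0^1\int_{B_1}h\le C\int_{Q'}z(1+|w|+|\na z|)\le C$.
\end{proof}

For our generalized solution, the three lemmas combine as follows.

\begin{lem}\label{lem_harnack}
  There exist $A>0$, $c_0>0$ and $r_0\in(0,\frac14]$ such that for all $r\in(0,r_0]$, the number $\tau:=Ar^2/k_T$ satisfies
  $\tau\le\frac18$ and has the following property. If $x\in\Om$, $R\in[r,1]$, $t_\star\in[0,T+\frac12]$ and $\ell\in(0,\tau]$
  are such that
  \begin{equation}\label{H1}
    \int_{t_\star}^{t_\star+\ell}\fint_{B_R(x)}(k+\ell P)\ge AR^2,
  \end{equation}
  then
  \begin{equation}\label{H2}
    k(y,t)\ge\frac{c_0R^2}{t-t_\star}\qquad\mbox{for a.e.~}(y,t)\in B_R(x)\times\Big(t_\star+\frac54\ell,\,t_\star+2\tau\Big).
  \end{equation}
\end{lem}
\begin{proof}
  Fix $L$ such that $\frac1L\le\frac{\nu_2}\om\le L$ in $Q$. Take $\delta_0$ from Lemma \ref{lem_dg} with $l=\frac\kappa8$, and
  then $\beta,\eta_0$ and $\Lambda$ from Lemma \ref{lem_hot}. There is $M>0$ such that $\int_{B_3}g^{\beta/2}\le M$ for each
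  measurable $g\ge0$ which satisfies $|\{g\ge16\Lambda\lam\}\cap B_3|\le\lam^{-\beta}$ for all $\lam\ge1$. Let $A$ be the
  constant provided by Lemma \ref{lem_cold} for this $M$ and $q=\frac\beta2$. We define
  \[
    (z,h,w,a)(y,t):=\Big(\frac\tau{R^2}k,\ \frac{\tau^2}{R^2}P,\ \frac\tau Ru,\ \frac{\nu_2}\om\Big)(x+Ry,t_\star+\tau t).
  \]
  Then
  \[
    \sup_{y\in\R^3}\|w\|_{L^4(B_3(y)\times(0,2))}
    \le C\Big(\frac\tau{R^2}\Big)^{3/4}\|u\|_{L^4((t_\star,t_\star+2\tau);L^6(\Om))},
  \]
  where $\tau/R^2\le A/k_T$. By Lemma \ref{lem_u} and absolute continuity of the integral, we can choose $r_0$ so small that
  the right-hand side is at most $\eta_0$, that $\tau\le\frac18$, and that $\alpha_2\om\tau\le\frac18$ in $Q$.
  Then \eqref{wk} shows that $(z,h)\in\cS(L,\eta_0)$, and with $\ell':=\ell/\tau\le1$, \eqref{H1} becomes
  $\int_0^{\ell'}\fint_{B_1}(z+\ell'h)\ge A$.

  Let $\sigma:=\frac{\ell'}{16\Lambda}$. If \eqref{hot} failed for all $\lam\ge1$ and all Lebesgue points
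  $t_0\in(0,\frac98\ell')$, then Lemma \ref{lem_cold}, applied after the scaling \eqref{scal} with $\theta=\ell'$, would
  contradict this inequality. So Lemma \ref{lem_hot} applies and shows that
  \[
    \Big|\Big\{z(\cdot,t)<\frac\kappa{4t}\Big\}\cap B_3\Big|\le\delta_0\qquad\mbox{for a.e.~}t\in\Big(\frac{19}{16}\ell',2\Big).
  \]
  Hence Lemma \ref{lem_dg} applies for each $\theta\in[\frac{19}{16}\ell',1]$. If $\ell'\le\frac{16}{19}$, this gives
  $z\ge\frac\kappa{16t}$ a.e.~in $B_1\times(\frac54\ell',2)$, which is \eqref{H2} with $c_0:=\frac\kappa{16}$.
  If $\ell'>\frac{16}{19}$, we repeat the argument with $\tau$ replaced by $\frac54\tau$ in the definition of $(z,h,w,a)$,
  diminishing $r_0$ accordingly. Then $\ell'$ is replaced by $\frac45\ell'\le\frac{16}{19}$, the time interval
  $(t_\star,t_\star+\frac52\tau)$ still lies in $(0,T+1)$, and \eqref{H2} follows with the same $A$ and $c_0$.
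\end{proof}

\section{Controlling the growth of local averages of $k$}\label{sect_growth}
The natural size of the diffusive contribution to $\partial_tk^r$ is $r^{-2}(k^r)^2$. We now show that an arbitrarily
small multiple of this suffices, up to a remainder which is bounded on average over dyadic scales. The reason is that by
\eqref{level} each dyadic level of $k$ carries a bounded Dirichlet integral, that at a given point this is charged
essentially to one scale only, and that only $O(N)$ levels are visible at the first $N$ scales. The summation over scales
by means of a maximal function resembles an argument in \cite{nguyen}.

\begin{lem}\label{lem_growth}
  Let $\eps>0$. Then for each $r=2^{-n}$ with $n\ge2$ and a.e.~$x\in\Om$ there is a finite nonnegative measure
  $\cN_{r,x}$ on $(0,T+1)$ such that
  \begin{equation}\label{g1}
    \partial_tk^r(x,\cdot)\le\frac\eps{r^2}\,k^r(x,\cdot)^2+\cN_{r,x}\qquad\mbox{in }\mathcal D'((0,T+1)),
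  \end{equation}
  and such that with some $C(\eps)>0$,
  \begin{equation}\label{g2}
    \sum_{n=2}^N\io\cN_{2^{-n},x}\big((0,T+1)\big)\,dx\le C(\eps)N\qquad\mbox{for all }N\ge2.
  \end{equation}
\end{lem}
\begin{proof}
  Fix $j_0\in\Z$ such that $2^{j_0}\le k_T$. For $j\ge j_0$ let
  \[
    G_j(x,t):=\sup_{R\in(0,1]}\Big(\fint_{B_R(x)}|\na k|^{5/3}\,{\bf 1}_{\{2^{j-1}\le k\le2^{j+1}\}}(\cdot,t)\Big)^{3/5}.
  \]
  By \eqref{level} and the maximal theorem in $L^{6/5}$, we have $\int_QG_j^2\le C$. We put
  \[
    \xi_j:=2^{-j}rG_j\qquad\mbox{and}\qquad
    \cR_r:=\sum_{j\ge j_0}G_j^2\min\Big\{\xi_j^{1/2},\ \xi_j^{-1},\ (2^jr^3)^{-2/15}\Big\},
  \]
  where here and below terms with $G_j=0$ are omitted. For fixed $j$, the sum of $\min\{\xi_j^{1/2},\xi_j^{-1}\}$ over all
  dyadic $r$ is bounded by an absolute constant. Using this for $j\le3N$, and the third entry of the minimum for $j>3N$,
  we see that
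  \begin{equation}\label{g3}
    \sum_{n=2}^N\int_Q\cR_{2^{-n}}\le CN+C\sum_{j>3N}\sum_{n=2}^N2^{-\frac2{15}(j-3n)}\le CN .
  \end{equation}
  We claim that for each $\delta\in(0,1)$ and a.e.~$(x,t)\in Q$, with $B:=B_r(x)$ and $m:=k^r(x,t)$,
  \begin{equation}\label{g4}
    \frac1r\fint_Bk|\na k|\le C\delta\frac{m^2}{r^2}+C\delta^{-3/2}\cR_r .
  \end{equation}
  The left-hand side is the sum over $j\ge j_0$ of
  $H_j:=\frac1r\fint_Bk|\na k|{\bf 1}_{\{2^j\le k<2^{j+1}\}}$. With $\vartheta_j:=|\{k\ge2^j\}\cap B|/|B|$,
  H\"older's inequality gives
  \begin{equation}\label{g5}
    H_j\le\frac{2^{j+1}}r\vartheta_j^{2/5}G_j=2G_j^2\,\xi_j^{-1}\vartheta_j^{2/5}.
  \end{equation}
  By the positivity of $\rho$ on $\overline{B_{1/2}}$ and Chebyshev's inequality, there is $c_1>0$, depending only on $\rho$,
  such that $k\le\frac12c_1m$ on at least half of $B_{r/2}(x)$.

  Suppose first that $2^j\le c_1m$. If $\xi_j\le\delta$, then $H_j\le2\delta4^jr^{-2}$, and these terms add up to at most
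  $C\delta m^2r^{-2}$. If $\xi_j>\delta$, then $H_j\le2\delta^{-3/2}G_j^2\min\{\xi_j^{1/2},\xi_j^{-1}\}$. Since
  $2^jr^3\le c_1mr^3\le C$, these terms add up to at most $C\delta^{-3/2}\cR_r$.

  If $2^j>c_1m$, then $\min\{(k-2^{j-1})_+,2^{j-1}\}$ vanishes on at least half of $B_{r/2}(x)$. The Sobolev-Poincar\'e
  inequality associated with $W^{1,5/3}\hookrightarrow L^{15/4}$ thus shows that $\vartheta_j^{4/15}\le C\xi_j$. Besides,
  $\vartheta_j\le\min\{1,C(2^jr^3)^{-1}\}$. Hence
  \[
    \vartheta_j^{2/5}\le C\min\Big\{\xi_j^{3/2},\ 1,\ \xi_j(2^jr^3)^{-2/15}\Big\},
  \]
  and by \eqref{g5} these terms add up to at most $C\cR_r$. This proves \eqref{g4}.

  The Poincar\'e inequality in $W^{1,1}(B)$, applied to $(k^2-c_1^2m^2)_+$, yields
  $\fint_Bk^2\le Cm^2+Cr\fint_Bk|\na k|$. By \eqref{g4}, therefore,
  \begin{equation}\label{g6}
    \frac1r\fint_Bk|u|\le\frac\delta{r^2}\fint_Bk^2+\frac1\delta\fint_B|u|^2
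    \le C\delta\frac{m^2}{r^2}+C\delta^{-3/2}\cR_r+\frac1\delta\fint_B|u|^2 .
  \end{equation}
  Finally, mollifying \eqref{kmu} in space we obtain
  \[
    \partial_tk^r(x,\cdot)\le\frac Cr\fint_B\big(k|\na k|+k|u|\big)+P^r(x,\cdot)+\mu_{r,x},
    \qquad\mbox{where}\quad \mu_{r,x}(E):=\int_{\Om\times E}\rho_r(x-y)\,d\mu(y,t).
  \]
  If $\delta=\delta(\eps)$ is small, then \eqref{g4} and \eqref{g6} give \eqref{g1} with
  \[
    \cN_{r,x}:=\Big\{C\delta^{-3/2}\Big(\cR_r(x,\cdot)+\fint_B|u|^2\Big)+P^r(x,\cdot)\Big\}\,dt+\mu_{r,x},
  \]
  and \eqref{g2} follows from \eqref{g3} and Fubini's theorem.
\end{proof}

\section{A weighted estimate for $S^r$}\label{sect_key}
We now prove \eqref{key}. Let $A,c_0,r_0$ and $\tau$ be as in Lemma \ref{lem_harnack}, and fix $r=2^{-n}\le r_0$ and
$x\in\Om$. Throughout this section $R$ runs through $\{r,2r,4r,\dots,1\}$, and
\[
  K_R(t):=\fint_{B_R(x)}k(\cdot,t),\qquad D_R(t):=\fint_{B_R(x)}P(\cdot,t),\qquad Y(t):=r|S^r(x,t)| .
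\]
Starting from $t_0:=0$, and as long as $t_j\le T+\frac12$, we define $t_{j+1}:=t_j+\ell_j$ and $I_j:=[t_j,t_{j+1}]$ by
requiring that
\begin{equation}\label{stop}
  \max_R\ \frac1{R^2}\int_{t_j}^{t_j+\ell_j}(K_R+\ell_jD_R)=A .
\end{equation}
As a function of $\ell_j\in(0,\frac12]$, the left-hand side is continuous, strictly increasing, and lies between
$k_Tr^{-2}\ell_j$ and $Cr^{-5}\ell_j$. So $\ell_j$ is well defined, and
\begin{equation}\label{len}
  r^5/C\le\ell_j\le\tau=Ar^2/k_T .
\end{equation}
Applying Lemma \ref{lem_harnack} with a radius at which the maximum in \eqref{stop} is attained, we find that
\begin{equation}\label{low}
  k\ge\frac{c_0r^2}{t-t_j}\qquad\mbox{a.e.~in } B_r(x)\times\Big(t_j+\frac54\ell_j,\,t_j+2\tau\Big).
\end{equation}
We call an index $j\ge1$ \emph{regular} if $\ell_j\ge\frac12\ell_{j-1}$, and we abbreviate
\[
  M_j:=\frac{r^2}{\ell_j},\qquad d_j:=\sum_R\frac rR\int_{I_j}D_R,\qquad
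  \delta_j:=\min\Big\{d_j^{1/2},(d_jM_j)^{1/4}\Big\},\qquad e_j:=r\int_{I_j}|F_r(x,\cdot)| .
\]
On a single interval, $Y$ can be estimated as follows.

\begin{lem}\label{lem_one}
  For each $j$ we have $\max_{I_j}Y-\min_{I_j}Y\le C\delta_j+e_j$. If $j$ is regular, then $\min_{I_j}Y\le C\delta_j$.
\end{lem}
\begin{proof}
  By the definition of $d_j$ and by \eqref{stop}, $\int_{I_j}D_R\le\min\{\frac Rrd_j,\,A(\frac Rr)^2M_j\}$. Using first the
  former bound and then the geometric mean of both, we obtain
  \begin{equation}\label{one1}
    \frac rR\Big(\int_{I_j}D_R\Big)^{1/2}
    \le\min\Big\{\Big(\frac rR\Big)^{1/2}d_j^{1/2},\ \Big(\frac rR\Big)^{1/4}(Ad_jM_j)^{1/4}\Big\}
    \le C\Big(\frac rR\Big)^{1/4}\delta_j .
  \end{equation}
  Since $\int_{I_j}K_R\le AR^2$, \eqref{St1} and the Cauchy-Schwarz inequality show that
  \[
    r\int_{I_j}|S^r_t(x,\cdot)|\le C\sum_R\frac rR\Big(\int_{I_j}D_R\Big)^{1/2}+e_j\le C\delta_j+e_j ,
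  \]
  which is the first claim. If $j$ is regular and $t$ lies in the second half of $I_j$, then
  $\frac54\ell_{j-1}\le t-t_{j-1}\le\min\{3\ell_j,2\tau\}$. For a.e.~such $t$, \eqref{low} with $j-1$ in place of $j$ gives
  $k\ge c_0r^2/(3\ell_j)$ in $B_r(x)$, and hence
  \[
    Y^2(t)\le Cr^2\fint_{B_r(x)}|S(\cdot,t)|^2\le C\ell_jD_r(t).
  \]
  Averaging over these times, we see that $\min_{I_j}Y^2\le C\int_{I_j}D_r$. It remains to use \eqref{one1} with $R=r$.
\end{proof}

We group the indices into \emph{blocks} $\{a,\dots,b\}$. These are the maximal sets of consecutive indices such that $a$ is
zero or regular and none of $a+1,\dots,b$ is regular. We only consider blocks with $t_a<T$; their intervals cover $[0,T]$.
Within a block,
\begin{equation}\label{geo}
  \ell_j\le2^{i-j}\ell_i\quad\mbox{and}\quad M_i\le2^{i-j}M_j\qquad\mbox{for }a\le i\le j\le b .
\end{equation}
In particular $t_{b+1}\le t_a+2\tau<T+\frac12$, so that $I_{b+1}$ is defined and $b+1$ is regular. By \eqref{len} and
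\eqref{geo}, a block has at most $Cn$ elements.

In a long block, $k^r(x,\cdot)$ has to rise to the order of $M_b$ within a bounded number of diffusion times.
By Lemma \ref{lem_growth}, this has to be paid for by $\cN_{r,x}$.

\begin{lem}\label{lem_long}
  There exist $m_0\in\N$ and $\eps>0$, both independent of $r$ and $x$, such that with $\cN_{r,x}$ taken from
  Lemma \ref{lem_growth}, for a.e.~$x\in\Om$ each block with $b-a\ge m_0$ satisfies
  \[
    M_b\le\frac8{c_0}\,\cN_{r,x}\big((t_a,t_{b+2})\big).
  \]
\end{lem}
\begin{proof}
  By \eqref{kmu}, $k^r(x,\cdot)$ has bounded variation; let $m$ be its right-continuous representative. There is $c_1>0$,
  depending only on $\rho$, such that $m\le c_1K_r$ a.e. We choose $m_0$ and $\eps$ such that
  \[
    c_1A(m_0+1)2^{-m_0}\le\frac{c_0}4\qquad\mbox{and}\qquad\eps=\frac{2^{-m_0-2}}{c_0}.
  \]
  By \eqref{geo}, the interval $I:=(t_{b+1}-2^{m_0}\ell_b,t_{b+1})$ is contained in $I_{b-m_0}\cup\dots\cup I_b$. Hence
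  \eqref{stop} gives $\int_Im\le c_1A(m_0+1)r^2$, and there is $t'\in I$ with $m(t')\le\frac{c_0}4M_b$.
  On the other hand, \eqref{low} provides $t''\in(t_b+\frac54\ell_b,t_b+\frac32\ell_b)$ with $m(t'')\ge\frac{c_0}2M_b$.
  Here $t''<t_{b+2}$, because $b+1$ is regular.

  Let $t^\star\in(t',t'']$ be the first time after $t'$ at which $m\ge\frac{c_0}2M_b$. Since
  $t^\star-t'\le2^{m_0+1}\ell_b$, integrating \eqref{g1} over $(t',t^\star]$ yields
  \[
    \frac{c_0}4M_b\le\frac\eps{r^2}\Big(\frac{c_0}2M_b\Big)^22^{m_0+1}\ell_b+\cN_{r,x}\big((t',t^\star]\big)
    =\frac{c_0}8M_b+\cN_{r,x}\big((t',t^\star]\big). \qedhere
  \]
\end{proof}

We can now sum over the blocks, integrate in $x$, and average over the scales.

\begin{lem}\label{lem_key}
  There exists a sequence $r_i\searrow0$ such that $\displaystyle\sup_{i\in\N}\int_0^T\!\!\io k^{r_i}|S^{r_i}|^2<\infty$.
\end{lem}
\begin{proof}
  Let $Y_j:=\max_{I_j}Y$. As $Y$ is continuous, Lemma \ref{lem_one} shows that for each $j$ in a block $\{a,\dots,b\}$,
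  \begin{equation}\label{k1}
    Y_j\le C\sum_{i=a}^j\delta_i+\sum_{i=a}^be_i+{\bf 1}_{\{a=0\}}Y(0).
  \end{equation}
  We write $d:=\sum_{i=a}^bd_i$ and $X:=\sum_{j=a}^b\big(\sum_{i=a}^j\delta_i\big)^2$. If $b-a<m_0$, then the bound
  $\delta_i\le d_i^{1/2}$ gives $X\le m_0^2d$. Otherwise we use $\delta_i\le(dM_i)^{1/4}$, \eqref{geo} and
  Lemma \ref{lem_long} to see that
  \[
    X\le C\sum_{j=a}^b(dM_j)^{1/2}\le C(dM_b)^{1/2}\le Cd+C\cN_{r,x}\big((t_a,t_{b+2})\big).
  \]
  Each time belongs to at most two of the intervals $(t_a,t_{b+2})$, each block has at most $Cn$ elements, and
  $e_i^2\le Cr^4\int_{I_i}|F_r(x,\cdot)|^2$ by \eqref{len}. Furthermore, \eqref{stop} implies that
  $\int_{I_j}(k^r|S^r|^2)(x,\cdot)\le CY_j^2$. Squaring \eqref{k1} and summing, we thus obtain for a.e.~$x\in\Om$ that
  \begin{align*}
    \int_0^T\big(k^r|S^r|^2\big)(x,\cdot)
    &\le C\sum_R\frac rR\int_0^{T+1}\fint_{B_R(x)}P+C\cN_{r,x}\big((0,T+1)\big)\\
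    &\quad+Cn^2r^4\int_0^{T+1}|F_r(x,\cdot)|^2+Cnr^2|\na u_0^r(x)|^2 .
  \end{align*}
  The partition no longer appears here, and we may integrate over $x\in\Om$. The first term contributes at most $C\int_QP$,
  and by Lemma \ref{lem_St} the third contributes at most $Cn^2r^{1/2}\le C$. Since
  $\sum_n|2^{-n}\xi|^2|\widehat\rho(2^{-n}\xi)|^2$ is bounded on $\R^3$, Plancherel's theorem gives
  \[
    \sum_{n\ge2}4^{-n}\io|\na(\rho_{2^{-n}}*u_0)|^2\le C\io|u_0|^2 .
  \]
  If $n_0\ge2$ is such that $2^{-n_0}\le r_0$, then together with \eqref{g2} this shows that
  \[
    \sum_{n=n_0}^N\ \int_0^T\!\!\io k^r|S^r|^2\,\Big|_{r=2^{-n}}\le CN\qquad\mbox{for all }N\ge n_0 .
  \]
  The summands therefore do not tend to infinity, and so they have a bounded subsequence.
\end{proof}

\section{The energy equality. Proofs of Theorems \ref{theo1} and \ref{theo2}}
With Lemma \ref{lem_u} and Lemma \ref{lem_key} at hand, we can pass to the limit in the energy balance of the mollified
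velocity (cf.~\cite{duchon_robert}).

\begin{lem}\label{lem_energy}
  Let $p:=\Delta^{-1}\dv\{\dv(\Sigma-u\otimes u)+f\}$, normalized to have spatial mean zero. Then $p\in L^{4/3}(Q)$, and for all
  $t\in[0,T]$ and $\vp\in C^\infty(\Om\times[0,T])$,
  \begin{align}
    \frac12\io(|u|^2\vp)(\cdot,t)+\int_0^t\!\!\io P\vp
    &=\frac12\io|u_0|^2\vp(\cdot,0)+\int_0^t\!\!\io\Big(\frac{|u|^2}2\vp_t+(f\cdot u)\vp\Big)\nonumber\\
    &\quad+\int_0^t\!\!\io\Big\{\Big(\frac{|u|^2}2+p\Big)u-\Sigma u\Big\}\cdot\na\vp .\label{e1}
  \end{align}
\end{lem}
\begin{proof}
  The integrability of $p$ follows from the Calder\'on-Zygmund inequality. We multiply the equation
  $u^r_t+\na p^r=\dv(\Sigma-u\otimes u)^r+f^r$ by $u^r\vp$ to obtain
  \begin{align*}
    \frac12\io(|u^r|^2\vp)(\cdot,t)+\int_0^t\!\!\io\langle\Sigma,(\vp S^r)^r\rangle
    &=\frac12\io|u_0^r|^2\vp(\cdot,0)+\int_0^t\!\!\io\Big(\frac{|u^r|^2}2\vp_t+(f^r\cdot u^r)\vp\Big)\\
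    &\quad+\int_0^t\!\!\io\langle(u\otimes u)^r,\na(u^r\vp)\rangle+\int_0^t\!\!\io(p^ru^r-\Sigma^ru^r)\cdot\na\vp .
  \end{align*}
  Since $u\in L^4(Q)$, $\na u\in L^2(Q)$ and $p,\Sigma\in L^{4/3}(Q)$, all terms except for the second one on the left converge
  to their natural limits as $r\searrow0$, and
  $\io\langle u\otimes u,\na(u\vp)\rangle=\frac12\io|u|^2u\cdot\na\vp$ for a.e.~time.
  For the remaining term, Jensen's inequality gives
  \[
    \int_0^T\!\!\io k\,|(\vp S^r)^r|^2\le\|\vp\|_{L^\infty}^2\int_0^T\!\!\io k\,(|S^r|^2)^r
    =\|\vp\|_{L^\infty}^2\int_0^T\!\!\io k^r|S^r|^2 .
  \]
  Along the sequence from Lemma \ref{lem_key}, the functions $\sqrt k\,(\vp S^r)^r$ are thus bounded in $L^2(\Om\times(0,T))$.
  They converge to $\sqrt k\,\vp S$ in $L^1$, and hence also weakly in $L^2$. As $\Sigma/\sqrt k\in L^2(Q)$, the remaining term
  converges to $\int_0^t\io\langle\Sigma,S\rangle\vp=\int_0^t\io P\vp$ along this sequence.
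\end{proof}

The two inequalities in Definition \ref{dw} now leave no room for a defect.

\begin{proof}[Proof of Theorem \ref{theo2}]
  As $T$ was arbitrary, \eqref{e1} implies \eqref{local} and, for $\vp\equiv1$, also \eqref{energy}. The latter shows that
  $t\mapsto\|u(\cdot,t)\|_{L^2(\Om)}$ is continuous. Together with the weak continuity of $u$ and Lemma \ref{lem_u}, this proves
  \eqref{ureg}. Testing \eqref{kmu} by approximations of the indicator function of $[0,t]$, we find that
  \[
    \io k(\cdot,t)+\alpha_2\int_0^t\!\!\io k\om=\io k_0+\int_0^t\!\!\io P+\mu\big(\Om\times[0,t]\big)
    \qquad\mbox{for a.e.~}t>0.
  \]
  Adding \eqref{energy} and comparing with \eqref{wF}, we conclude that $\mu(\Om\times[0,t])\le0$ for a.e.~$t>0$.
  Hence $\mu=0$, and \eqref{kmu} reduces to \eqref{keq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
  We apply Theorem \ref{theo2} to the generalized solution provided by Lemma \ref{lem_ex}.
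\end{proof}

\end{document}
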